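\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Hk}{{\rm H}}

\begin{document}

\title{Identifiability of Galton-Watson forests:\\ immigration or reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The event times of a Galton-Watson forest with Poisson offspring of mean $m$ and lifetime density $\kappa$ form a Hawkes process. We ask whether their distribution determines the reproduction law when immigration occurs at an unobserved random rate with an arbitrary distribution. Under regularity conditions on $\kappa$, it does so on a bounded time interval if and only if $\kappa(0+)$ is zero or infinite. For geometrically infinitely divisible lifetimes with drift and finite L\'evy measure, which include Omori's power law, we construct one stationary mixing point process that is a Hawkes process for a whole interval of values of $m$. The immigration rates are built from population sizes of two-type branching processes. Their jumps cannot be avoided: among models with nonzero continuous kernels and continuous immigration rates, the reproduction law is always determined.

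\emph{AMS 2020 subject classifications: 60J80, 60G55, 62M09.}
\end{abstract}

\section{Introduction}

A population that grows by immigration and reproduction gives rise to a forest of genealogical trees, but usually only the times of its events are observed. Cao and Winkel \cite{CaW}, building on \cite{DuW}, studied Galton-Watson forests with lifetimes and immigration, and stressed that the genealogy is information that the associated counting processes do not carry. We ask whether the event times carry at least its \emph{distribution} when nothing is known about the immigration. We consider Poisson offspring, the case most used in applications. Time runs through $J=[0,T]$ or $J=\bR$, and we use the following terms.
\begin{itemize}
\item A \emph{kernel} is a function $k=m\kappa$, where the \emph{lifetime density} $\kappa$ is a probability density on $(0,\infty)$ and $m\ge0$ is the \emph{branching ratio}.
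\item A \emph{background} is a jointly measurable process $(\gamma(t),t\in J)$ whose paths are locally integrable and positive almost everywhere. We assume no moments, stationarity or path regularity.
\item Given $\gamma$, progenitors form a Poisson process of intensity $\gamma$. Recursively and independently, an individual dated $s$ has a ${\rm Poi}(m)$ number of children, each dated $s$ plus its own $\kappa$-distributed lifetime. We write $\Hk(k,\gamma)$ for the distribution of the point process $N$ of all dates in $J$.
\end{itemize}
Thus $N$ is a Hawkes process \cite{Haw,HaO} with intensity $\gamma(t)+\int_{s<t}k(t-s)N(ds)$, whose background is not influenced by $N$. We call $k$ \emph{identifiable on $[0,T]$} if, for all backgrounds $\gamma,\gamma'$ on $[0,T]$ and all kernels $k'$,
$$\Hk(k,\gamma)=\Hk(k',\gamma')\quad\Longrightarrow\quad k'=k\mbox{ a.e.\ on }[0,T]\quad\mbox{and}\quad\gamma'(t)dt\overset{\rm(d)}{=}\gamma(t)dt.$$

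This is the problem of true and apparent contagion of Feller \cite{Fel} and of Bates and Neyman \cite{BaN}. Hawkes \cite{Haw} already noticed that second-order properties cannot settle it. Under the name of the endo-exo problem, it underlies the debate on whether estimated branching ratios close to one are artefacts of a fluctuating background \cite{FiS,WWS}.

Call $\kappa$ \emph{regular on $[0,T]$} if $\int_0^T\kappa>0$ and one of the following holds:
\begin{itemize}
\item[(R$_0$)] $\kappa(0+)=0$;
\item[(R$_1$)] $\kappa(0+)\in(0,\infty)$, and $\kappa$ is absolutely continuous on $[0,T]$ with a derivative of bounded variation;
\item[(R$_\infty$)] $\kappa(0+)=\infty$, and $\kappa$ is nonincreasing near $0$.
\end{itemize}

\begin{theo}\label{thm1} For $m_0>0$ and a lifetime density $\kappa$ that is regular on $[0,T]$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] The kernel $m_0\kappa$ is identifiable on $[0,T]$.
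\item[\rm(ii)] $\kappa(0+)=0$ or $\kappa(0+)=\infty$.
\end{enumerate}
If these conditions fail, there are an open interval $I\ni m_0$ and backgrounds $(\gamma_m)_{m\in I}$ on $[0,T]$ such that $\Hk(m\kappa,\gamma_m)$ does not depend on $m\in I$.
\end{theo}

So lognormal lifetimes, and gamma, Weibull and Mittag-Leffler lifetimes with shape parameter other than one, give identifiable kernels. Finite mixtures of exponentials, half-normal lifetimes and Omori's law $\kappa(t)=(p-1)(1+t)^{-p}$ do not. Under (ii), the kernel of a model on $\bR$ is also determined, see Remark \ref{remline}.

Our second result shows that the failure can persist for stationary processes observed forever. Here we meet the class of lifetimes that governs consistent growth in \cite[Theorem 2]{CaW}. A lifetime is \emph{geometrically infinitely divisible} (g.i.d.) if it is distributed as $\sigma(V)$ for a subordinator $\sigma$ and an independent $V\sim{\rm Exp}(1)$, see \cite{KMM}.

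\begin{theo}\label{thm2} Let $\kappa$ be the density of a g.i.d.\ lifetime whose subordinator has positive drift and finite L\'evy measure. For example, $\kappa$ may be any completely monotone density with $\kappa'(0+)>-\infty$. Then every $m_0\in(0,1)$ lies in an open interval $I\subset(0,1)$ for which there are stationary backgrounds
$$\gamma_m(t)=m\kappa(0+)\left(1+Y^m_t\right),\qquad t\in\bR,\ m\in I,$$
such that $\Hk(m\kappa,\gamma_m)$ does not depend on $m\in I$. Each $Y^m$ is the population size of a subcritical two-type branching process with immigration. The common distribution is mixing and has finite intensity.
\end{theo}

In particular, no estimator of the branching ratio is consistent for all stationary ergodic backgrounds, even when $\kappa$ is known. The interval $I$ is explicit, see (\ref{interval}). For $\kappa(t)=2(1+t)^{-3}$, it can be chosen to contain $[0.45,0.48]$. For Omori's law with $p$ large enough, the mean family size $1/(1-m)$ can vary over $I$ by any prescribed factor (Remark \ref{remsize}).

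The exponential case $\kappa(t)=e^{-t}$ leads to the setting of \cite[Theorem 3]{CaW}. Fix $m_1\in(0,1)$ and consider the consistent forests given there for the branching and immigration mechanisms
$$\psi(r)=(1+r)\log(1+r)-m_1r,\qquad\phi(r)=\log(1+r).$$
If $Y^{(\lambda)}$ is the stationary version of the population size at level $\lambda>0$, then
\begin{equation}\label{expcase}
\Hk(m_1\kappa,m_1)=\Hk\big(m\kappa,\,m(1+Y^{(\lambda)})\big),\qquad\mbox{where }m=\frac{m_1}{1+\psi^{-1}(\lambda)}.
\end{equation}
As the forest grows, reproduction is converted into immigration while the distribution of the event times stays the same.

All these backgrounds jump by multiples of $k(0+)$. Our third result explains why.

\begin{theo}\label{thm3} Let $k_1$ be continuous on $[0,T]$ with $k_1(0)>0$, let $\int_0^Tk_2>0$, and let $\gamma_1,\gamma_2$ be backgrounds with c\`adl\`ag paths such that $\Hk(k_1,\gamma_1)=\Hk(k_2,\gamma_2)$ on $[0,T]$. Then $k_2$ is a multiple of $k_1$ on $[0,T]$, after modification on a null set. Moreover, for $X_i=\gamma_i/k_i(0)$:
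\begin{enumerate}
\item[\rm(a)] Given $N([0,T])=0$, the process $(X_i(t)\bmod1,\,0\le t<T)$ has the same distribution for $i=1$ and $i=2$.
\item[\rm(b)] If all jumps of $X_1$ and $X_2$ have absolute value less than $1/2$, then $k_1=k_2$ on $[0,T]$ and $\gamma_1(t)dt\overset{\rm(d)}{=}\gamma_2(t)dt$.
\end{enumerate}
\end{theo}

Part (b) applies to all continuous backgrounds, such as continuous log-Gaussian ones \cite{MBM} or positive continuous functions of a diffusion, without any parametric assumption on their distribution.

The closest earlier work is \cite{Cox}. It concerns Hawkes processes with a continuous kernel and a deterministic background, and shows that exponential kernels are the only nonzero ones for which these are Cox processes. In our terms, it compares a model with deterministic $\gamma$ to a model with $k'=0$. The exponential exception corresponds to $\lambda\to\infty$ in (\ref{expcase}). Jung and Lee \cite{JuL} use cumulants of orders two and three to study identification in multivariate Hawkes models with Cox immigration. Here both models have arbitrary random backgrounds, and the full distribution is compared. To our knowledge, Theorems \ref{thm1} and \ref{thm2} give the first non-exponential kernels for which different branching ratios produce exactly the same point process. We do not settle the case of lifetimes that are not regular, such as bounded densities with infinite slope at $0$. Nor do we settle the stationary problem for smooth densities with $\kappa(0)>0$ that are not g.i.d., and we do not claim that our intervals $I$ are maximal.

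Section \ref{secprel} collects facts about generating functionals and lifetimes. Section \ref{secconstr} constructs the two-type backgrounds, and proves Theorem \ref{thm2} and the negative half of Theorem \ref{thm1}. Section \ref{secident} is independent of Section \ref{secconstr}, and proves the positive half of Theorem \ref{thm1} and Theorem \ref{thm3}.

\section{Preliminaries}\label{secprel}

\subsection{Generating functionals}

We write $*$ for convolution. For a measure $\Sigma$ on $[0,\infty)$, or a function regarded as a density, we set
$$(\Sigma\star f)(t)=\int_{[0,\infty)}f(t+s)\Sigma(ds),\qquad\mbox{so that}\qquad(\Sigma*\Sigma')\star f=\Sigma\star(\Sigma'\star f).$$
Consider bounded functions on $[t_0,T]$, extended by zero to the right, with the norm $\sup_te^{-\lambda(T-t)}|f(t)|$. The operator $k\star$ has norm at most $\int_0^\infty e^{-\lambda s}k(s)ds$, which tends to $0$ as $\lambda\to\infty$. We refer to these norms as the \emph{weighted norms}.

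A \emph{test function} is a measurable $z\colon J\to[0,1]$ that equals $1$ outside a bounded set. If $J=[0,T]$ we put $z=1$ after $T$, and if $J=\bR$ we let $T$ be any time after which $z=1$. Let $1-u(t)$ be the expected product of $z$ over an individual dated $t$ and all its descendants. Then $u=0$ after $T$, and the exponential formula for Poisson processes gives, as in \cite{HaO},
\begin{equation}\label{pgfl}
u=1-ze^{-v},\qquad v=k\star u,\qquad\bE\prod_{t\in N}z(t)=\bE\exp\left\{-\int_Ju(t)\gamma(t)dt\right\}.
\end{equation}
By the weighted norms, the first two equations have only one locally bounded solution that vanishes after $T$. If $m<1$, then $u\le1-z+k\star u$ yields $\int u\le\int(1-z)/(1-m)<\infty$. The expectations in (\ref{pgfl}) characterise $\Hk(k,\gamma)$.

\subsection{Lifetimes with a finite positive density at zero}

In this subsection and in Section \ref{secconstr}, we choose the unit of time so that $\kappa(0+)=1$.

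\begin{lemm}\label{lemsigma} Suppose that $J=[0,T]$ and {\rm(R$_1$)} holds, or that $J=\bR$ and $\kappa$ is as in Theorem \ref{thm2}. Then there are $c\ge0$ and finite measures $\Lambda_+,\Lambda_-\ge0$ on $[0,\infty)$ such that $\Sigma=c\delta_0-\Lambda_++\Lambda_-$ has total mass one and, for all $m>0$ and all test functions,
\begin{equation}\label{veq}
-v'=mu-\Sigma\star v\qquad\mbox{a.e.\ on }J\cap(-\infty,T],
\end{equation}
with $v$ locally absolutely continuous. If $J=\bR$, we can take $\Lambda_-=0$, the L\'evy measure of $\sigma$ as $\Lambda_+$, and $c=1+P$, where $P$ is the total mass of $\Lambda_+$.
\end{lemm}

\begin{proof} Since $v=m\kappa\star u$, it suffices to have $\kappa=1-1*\Sigma*\kappa$ on $[0,T]$ in the first case, and on $[0,\infty)$ in the second.

Under (R$_1$), let $\nu$ be the right-continuous version of $-\kappa'$, extended by zero to the left of $0$, and let $d\nu$ be its Stieltjes measure. As $\nu$ is bounded, $\Sigma=\sum_{n\ge0}\nu^{*n}*d\nu$ converges in total variation on $[0,T]$. From $\kappa=1-1*\nu$ we get
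$$\Sigma*\kappa=1*(\Sigma-\Sigma*\nu)=1*d\nu=\nu,$$
as required. Add an atom at $T+1$ to make the total mass one, put $c=0$, and take the Jordan decomposition.

In the g.i.d.\ case, with drift $d>0$, the Laplace transform $\widehat\kappa$ satisfies
\begin{equation}\label{gid}
1/\widehat\kappa(r)=1+dr+\int_{(0,\infty)}(1-e^{-rs})\Lambda_+(ds)=dr+\widehat\Sigma(r).
\end{equation}
Hence $\kappa=(1-1*\Sigma*\kappa)/d$, and our unit of time makes $d=1$.
\end{proof}

If $\kappa$ is completely monotone, then $\widehat\kappa$ is a Stieltjes function, so $1/\widehat\kappa$ is a Bernstein function \cite[Theorem 7.3]{SSV} and the lifetime is g.i.d. If also $\kappa'(0+)>-\infty$, then
$$1/\widehat\kappa(r)=r/\kappa(0+)-\kappa'(0+)/\kappa(0+)^2+o(1)\qquad\mbox{as }r\to\infty.$$
So (\ref{gid}) holds with $d>0$ and $P=-\kappa'(0+)/\kappa(0+)^2-1$, in any unit of time. For Omori's law, $P=1/(p-1)$.

\section{Different forests with the same event times}\label{secconstr}

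\subsection{A system that does not involve the branching ratio}

We work in the setting of Lemma \ref{lemsigma}. Put $w=e^v/m$ and $\theta(m)=m-\log m$. Then $z/w=m(1-u)$ by (\ref{pgfl}). Since $\Sigma$ has mass one, (\ref{veq}) becomes
\begin{equation}\label{weq}
-w'=-z+w\big(\theta(m)-\Sigma\star\log w\big),\qquad w=1/m\ \mbox{ on }[T,\infty).
\end{equation}
The test function now enters in the same way for every $m$. The idea is to trap $w$ between two functions $A<w<B$ that do not depend on $m$, and to read the two gaps as generating functionals of two types of particles. Obtaining positivity by a choice of coordinates is familiar from the theory of functions of Markov chains \cite{Hel}.

Fix real numbers $\alpha<\beta$. We consider the following system on $J\cap(-\infty,T]$, in which $x=B/A-1$:
\begin{equation}\label{AB}
\begin{aligned}
-A'&=-z+A(\alpha-\Sigma\star\log A)-(B-A)\,\Lambda_+\star x-B\,\Lambda_-\star x,\\
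-B'&=-z+B(\beta-\Sigma\star\log A)-c(B-A)+B\,\Lambda_+\star x.
\end{aligned}
\end{equation}
A \emph{solution} is a pair of positive, locally absolutely continuous functions that are constant on $[T,\infty)$ and satisfy (\ref{AB}) almost everywhere. The right-hand sides at time $t$ are locally Lipschitz for the supremum norm on $[t,\infty)$. By Gronwall's lemma, a solution is therefore determined by $z$ and its values on $[T,\infty)$.

Given $m$ and $z$, we change coordinates to
\begin{equation}\label{coords}
y=(y_1,y_2)=(a,b)=\left(1-\frac Aw,\ \frac Bw-1\right),\qquad\ell=-\log(1-a),\qquad x=\frac{a+b}{1-a}.
\end{equation}

\begin{lemm}\label{lempos} The system {\rm(\ref{AB})} is equivalent to
\begin{equation}\label{yeq}
-y_i'=-(mu+D_i)y_i+F_i[y],\qquad i=1,2,
\end{equation}
where $D_1=\theta(m)-\alpha+c-m$, $D_2=c-m$ and
\begin{align*}
F_1[y]&=\theta(m)-\alpha+c\big(a-(1-a)\ell\big)+\Lambda_+\star\ell+a\,\Lambda_+\star(x-\ell)+b\,\Lambda_+\star x\\
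&\qquad+\Lambda_-\star(x-\ell)+a\,\Lambda_-\star\ell+b\,\Lambda_-\star x,\\
F_2[y]&=(\beta-\theta(m))(1+b)+c(\ell-a+b\ell)+(1+b)\big(\Lambda_+\star(x-\ell)+\Lambda_-\star\ell\big).
\end{align*}
If $\alpha<\theta(m)<\beta$, there are measures $M_1,M_2\ge0$ on $[0,\infty)\times\bN_0^2\times\bN_0^2$ such that, in multi-index notation,
\begin{equation}\label{monomials}
F_i[y](t)=\int y(t)^n\,y(t+s)^{n'}M_i(ds,dn,dn')
\end{equation}
whenever $y\ge0$ is bounded and $\sup a<1$ on $[t,\infty)$.
\end{lemm}

\begin{proof} Differentiate (\ref{coords}) using (\ref{weq}) and (\ref{AB}). Since $\log(w/A)=\ell$, this gives
\begin{align*}
-a'&=\frac zw\,a+(1-a)\big(\theta(m)-\alpha-\Sigma\star\ell\big)+(a+b)\,\Lambda_+\star x+(1+b)\,\Lambda_-\star x,\\
-b'&=\frac zw\,b+(1+b)\big(\beta-\theta(m)+\Sigma\star\ell\big)-c(a+b)+(1+b)\,\Lambda_+\star x,
\end{align*}
and the calculation is reversible. Insert $z/w=m(1-u)$ and $\Sigma=c\delta_0-\Lambda_++\Lambda_-$ to obtain (\ref{yeq}). For (\ref{monomials}), note that $\ell$, $\ell-a$, $x$ and
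$$a-(1-a)\ell=\sum_{j\ge2}\frac{a^j}{j(j-1)},\qquad x-\ell=\frac b{1-a}+\sum_{j\ge2}\Big(1-\frac1j\Big)a^j$$
are all power series in $(a,b)$ with nonnegative coefficients.
\end{proof}

\subsection{Construction of the backgrounds}\label{secback}

Let $(A^*,B^*)$ be a solution of (\ref{AB}) for $z\equiv1$, assumed constant if $J=\bR$. Suppose that
\begin{equation}\label{trap}
\alpha<\theta(m)<\beta\qquad\mbox{and}\qquad A^*<1/m<B^*\ \mbox{ on }J.
\end{equation}
For $z\equiv1$ we have $u=0$ and $w=1/m$. So $y^*=(a^*,b^*)=(1-mA^*,mB^*-1)$ solves (\ref{yeq}) with $u=0$, and takes values in a compact subset of $(0,1)\times(0,\infty)$.

\paragraph{A two-type branching process with immigration}
\begin{itemize}
\item At time $t\in J$, batches of $j\ge1$ particles of type 1 immigrate at rate $a^*(t)^j/j$.
\item A particle of type $i$ that is alive at time $t$ dies at rate $r_i(t)=F_i[y^*](t)/y^*_i(t)$.
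\item At its death, it draws $(s,n,n')$ from the distribution proportional to
$$y^*(t)^ny^*(t+s)^{n'}M_i(ds,dn,dn').$$
For $j=1,2$, it has $n_j$ children of type $j$ born at time $t$, and $n'_j$ born at time $t+s$.
\end{itemize}
The rate at which a particle begets children has bounded mean, so there is no explosion. Let $Y^m_t$ be the number of particles that are born and not yet dead at time $t$, and set
\begin{equation}\label{gammam}
\gamma_m(t)=m\big(g(t)+Y^m_t\big),\qquad\mbox{where }g(t)=\int_{J\cap(-\infty,t)}\kappa(t-s)ds.
\end{equation}
Note that $g>0$ almost everywhere, and that $g\equiv1$ if $J=\bR$.

\begin{prop}\label{propmain} Assume {\rm(\ref{trap})}. If $J=\bR$, assume also that $m<1$ and $\bE Y_0^m<\infty$. Then for every test function $z$, the system {\rm(\ref{AB})} has a solution $(A,B)$ that equals $(A^*,B^*)$ on $[T,\infty)$, and under $\Hk(m\kappa,\gamma_m)$,
\begin{equation}\label{common}
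\bE\prod_{t\in N}z(t)=\exp\left\{-\int_J\log\frac{A(t)}{A^*(t)}\,dt\right\}.
\end{equation}
In particular, $\Hk(m\kappa,\gamma_m)$ is the same for all $m$ that satisfy the assumptions.
\end{prop}

\begin{proof} Let $p_i(t)$ be the expectation of $\exp\{-m\int_t^\infty uY\}$, where $Y$ is the population size in the family of one particle of type $i$ alive at time $t$. Then $p_i=1$ on $[T,\infty)$. Put $y_i=y_i^*p_i$. Conditioning on the death of the first particle and using (\ref{monomials}), we find for $t\le T$
$$p_i(t)=e^{-\int_t^T(r_i+mu)}+\int_t^Te^{-\int_t^{t'}(r_i+mu)}\,\frac{F_i[y](t')}{y_i^*(t')}\,dt'.$$
So $-p_i'=-(r_i+mu)p_i+F_i[y]/y_i^*$. Also $-(y_i^*)'=(r_i-D_i)y_i^*$. By the product rule, $y$ solves (\ref{yeq}). Since $0\le y\le y^*$, the functions $A=w(1-a)$ and $B=w(1+b)$ are positive. They solve (\ref{AB}) by Lemma \ref{lempos}, and they equal $(A^*,B^*)$ on $[T,\infty)$.

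Let $\ell^*=-\log(1-a^*)$. The exponential formula for the immigrating batches gives
$$\bE\exp\left\{-m\int_JuY^m\right\}=\exp\left\{\int_J\sum_{j\ge1}\frac{a^j-(a^*)^j}j\right\}=\exp\left\{\int_J(\ell-\ell^*)\right\}.$$
Now $\ell-\ell^*=\log(w/A)+\log(mA^*)=v-\log(A/A^*)$, and $\int_Jv=m\int_Jug$ by Fubini's theorem. If $J=\bR$, these integrals converge because $\int u<\infty$ and $\bE Y_0^m<\infty$. Together with (\ref{pgfl}) and (\ref{gammam}), this proves (\ref{common}).

Finally, neither (\ref{AB}) nor $(A^*,B^*)$ involves $m$. By uniqueness of the solution, neither does $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: (i)$\Rightarrow$(ii) and the last assertion}

Suppose that (ii) fails, so that (R$_1$) holds. For $\varepsilon\ge0$, consider (\ref{AB}) with
$$z\equiv1,\qquad\alpha=\theta(m_0)-\varepsilon,\qquad\beta=\theta(m_0)+\varepsilon,\qquad(A,B)=\Big(\frac1{m_0}-\varepsilon,\frac1{m_0}+\varepsilon\Big)\ \mbox{ on }[T,\infty).$$
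For $\varepsilon=0$, the solution is $A=B=1/m_0$. By continuous dependence on the data, a solution $(A^*,B^*)$ exists on $[0,T]$ for some $\varepsilon>0$.

Let $y^*$ be its coordinates (\ref{coords}) for $m=m_0$. Then $a^*<1$ everywhere, and $y^*>0$ on $[T,\infty)$. Suppose that a component of $y^*$ vanishes somewhere, and let $t_0$ be the last time at which this happens. On $[t_0,T]$ we have $F_i[y^*]\ge0$ by (\ref{monomials}), so (\ref{yeq}) gives
$$y_i^*(t_0)\ge y_i^*(T)e^{-D_i(T-t_0)}>0,\qquad i=1,2.$$
This is a contradiction, so (\ref{trap}) holds for $m=m_0$. By compactness it holds for all $m$ in an open interval $I\ni m_0$, and Proposition \ref{propmain} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm2}}

Here $\Lambda_-=0$ and $c=1+P$. On constant functions and for $z\equiv1$, the right-hand sides of (\ref{AB}) are
\begin{align*}
f_1(A,B)&=-1+A(\alpha-\log A)-P(B-A)^2/A,\\
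f_2(A,B)&=-1+B(\beta-\log A)-(1+P)(B-A)+PB(B-A)/A.
\end{align*}
Let $m_1\in(0,1)$ and $\xi>0$. Both expressions vanish at $A^*=1/m_1$, $B^*=(1+\xi)/m_1$ if we choose $\alpha$ and $\beta$ as follows, and we then define $I$ by
\begin{equation}\label{interval}
\alpha=\theta(m_1)+P\xi^2,\qquad\beta=\theta(m_1)+\frac{(1-m_1)\xi-P\xi^2}{1+\xi},\qquad I=\{m\in(0,1)\colon\alpha<\theta(m)<\beta\}.
\end{equation}
We have $\alpha\ge\theta(1/A^*)$ and
$$\beta\le\frac1{B^*}+\log A^*+\frac\xi{1+\xi}<\frac1{B^*}+\log B^*=\theta(1/B^*).$$
As $\theta$ decreases on $(0,1)$, the set $I$ is an open interval, and every $m\in I$ satisfies (\ref{trap}).

Next we check subcriticality. Let $G$ be the Jacobian at $y^*$ of the map $y\mapsto(F_i[y]-D_iy_i)_{i=1,2}$ on constants. By Lemma \ref{lempos}, it is the Jacobian of $(f_1,f_2)$ at $(A^*,B^*)$ conjugated by ${\rm diag}(-m,m)$. Thus
$$G=\begin{pmatrix}m_1-1+2P\xi(1+\xi)&2P\xi\\[3pt]\xi(1+2P+P\xi)&\dfrac{m_1-1+P\xi(2+\xi)}{1+\xi}\end{pmatrix}.$$
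Suppose that
\begin{equation}\label{stable}
G_{11}<0,\qquad G_{22}<0,\qquad\det G>0.
\end{equation}
Then $h=-G^{-1}(1,1)^\top$ has positive entries and $Gh<0$. For $m\in I$, the death rates are the constants $r_i=D_i=F_i[y^*]/y_i^*>0$, and the mean offspring matrix has entries
$$Q_{ij}=\frac{(G_{ij}+D_i\delta_{ij})\,y_j^*}{D_i\,y_i^*},\qquad\mbox{so that}\qquad\sum_jQ_{ij}\frac{h_j}{y_j^*}<\frac{h_i}{y_i^*}.$$
Hence $Q$ has spectral radius less than one, and the total lifetime in the family of a particle has finite mean. Particles immigrate at the finite mean rate $a^*/(1-a^*)$, so the stationary process $Y^m$ has finite mean. Proposition \ref{propmain} therefore applies to every $m\in I$.

The common distribution has the finite intensity $m(1+\bE Y_0^m)/(1-m)$. It is that of a stationary Poisson cluster process, with one cluster for each immigrating batch and one for each progenitor due to the constant part of $\gamma_m$. Hence it is mixing \cite[Section 12.3]{DVJ}.

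It remains to choose $m_1$ and $\xi$ for a given $m_0$. For small $\xi$, define $m_1\in(m_0,1)$ by
$$\theta(m_0)-\theta(m_1)=(1-m_0)\xi/2.$$
As $\xi\downarrow0$, we have $m_1\to m_0$ and $G\to-(1-m_0){\rm Id}$. So for small $\xi$, (\ref{stable}) holds and $m_0\in I$.\qed

\begin{rem}\label{remsize} (a) For $\kappa(t)=2(1+t)^{-3}$ we have $P=1/2$. Take $m_1=1/2$ and $\xi=1/6$. Then $G_{11}=-11/36$, $G_{22}=-23/84$ and $\det G=13/504$. Also $\alpha=1.2070\ldots$ and $\beta=1.2526\ldots$, while $\theta(0.48)=1.2139\ldots$ and $\theta(0.45)=1.2485\ldots$. So $I\supset[0.45,0.48]$.

(b) Let $P>0$ be small, $m_1=1-\varepsilon$ and $\xi=\varepsilon/(2\sqrt P)$. As $\varepsilon\downarrow0$, the diagonal entries of $G/\varepsilon$ tend to $\sqrt P-1$, and its determinant tends to $(1-\sqrt P)^2-(1+2P)/2>0$. So (\ref{stable}) holds. Since $\theta(m)-1\sim(1-m)^2/2$, the range of $(1-m)^2/\varepsilon^2$ over $I$ tends to $(3/2,\,1/2+P^{-1/2})$. The ratio of the endpoints is unbounded as $P\downarrow0$.

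(c) If $P=0$, type 2 never occurs. We can then drop $B$ and $\beta$, and the construction works for all $m\in(0,m_1)$. The function $A$ is the function $w$ of (\ref{weq}) for $m_1$, so (\ref{common}) is the generating functional of $\Hk(m_1\kappa,m_1)$. We have $a^*=1-m/m_1$. Particles die at rate $D_1=1-m_1+\log(m_1/m)$, and leave $j\ge2$ children at rate $(a^*)^{j-1}/(j(j-1))$ and none otherwise. These rates and the immigration rates $(a^*)^j/j$ are those of \cite{CaW} for $(\psi,\phi)$ as in the Introduction and $\psi^{-1}(\lambda)=m_1/m-1$. This proves (\ref{expcase}).
\end{rem}

\section{Recovering the kernel from the event times}\label{secident}

Throughout this section, $\Hk(k_1,\gamma_1)=\Hk(k_2,\gamma_2)$ on $[0,T]$. We write
$$K_i(t)=\int_0^tk_i(s)ds,\qquad\bE_i^t[\,\cdot\,]=\bE\left[\,\cdot\,\exp\left\{-\int_0^t\gamma_i\right\}\right].$$
Since $\bP(N([0,t])=0)=\bE_i^t[1]=1-\int_0^t\bE_i^s[\gamma_i(s)]ds$, we have
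\begin{equation}\label{first}
\bE_1^t[\gamma_1(t)]=\bE_2^t[\gamma_2(t)]\in(0,\infty)\qquad\mbox{for a.e.\ }t.
\end{equation}

\subsection{Negative test functions and probes}

We first extend (\ref{pgfl}) to negative $z$. This gives access to the whole Laplace functional of the background.

\begin{lemm}\label{lemcont} Let $t\le T$ and let $h\ge0$ be bounded and measurable on $[0,t]$. The equation
\begin{equation}\label{Ueq}
U_i(s)=h(s)\exp\left\{-\int_s^tk_i(r-s)\big(1+U_i(r)\big)dr\right\}
\end{equation}
has a unique bounded solution, which depends continuously on $h$ in the supremum norm, and
\begin{equation}\label{master}
\bE_1^t\left[e^{-\int U_1\gamma_1}\right]=\bE_2^t\left[e^{-\int U_2\gamma_2}\right].
\end{equation}
If $h$ vanishes on $[0,t-\delta)$, then for a.e.\ $s<t-\delta$ the following does not depend on $i$:
\begin{equation}\label{masterpast}
\bE_i^t\left[\gamma_i(s)e^{-\int U_i\gamma_i}\right]\exp\left\{-K_i(t-s)-\int_{t-\delta}^tk_i(r-s)U_i(r)dr\right\}.
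\end{equation}
\end{lemm}

\begin{proof} Any solution satisfies $0\le U_i\le h$. On such functions the right-hand side of (\ref{Ueq}) is a contraction for a weighted norm. This gives the first assertion.

Let $U_i^\eta$ be the solution for $\eta h$, $\eta\ge0$. The equation is analytic in $(\eta,U_i)$ on $\mathbb C\times L^\infty$. At a solution, its derivative in $U_i$ is $f\mapsto f+U_i\cdot(k_i\star f)$, which is invertible by the weighted norms. By the implicit function theorem, $\eta\mapsto U_i^\eta$ extends analytically to a neighbourhood of $[0,1]$, on which we may assume ${\rm Re}(1+U_i^\eta)\ge1/2$. So $\eta\mapsto\bE\exp\{-\int_0^t(1+U_i^\eta)\gamma_i\}$ is analytic there. For small $\eta<0$, the function $u=1+U_i^\eta$ solves the first two equations of (\ref{pgfl}) for the test function equal to $-\eta h$ on $[0,t]$ and to $1$ afterwards. The two analytic functions therefore agree for these $\eta$, and hence at $\eta=1$. This is (\ref{master}).

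Now replace $h$ by $h+\varepsilon f$, with $f\ge0$ bounded and vanishing outside $[0,t-\delta)$. On $[t-\delta,t]$ the solution does not change. On $[0,t-\delta)$ it becomes $\varepsilon f(s)$ times the exponential factor in (\ref{masterpast}), up to a uniform error $O(\varepsilon^2)$. Differentiate (\ref{master}) at $\varepsilon=0+$, which is justified because $xe^{-x}$ is bounded on $[0,\infty)$. As $f$ is arbitrary, the last assertion follows.
\end{proof}

A \emph{probe} is a bounded function $h\ge0$ on an interval $[-\delta,0]$. It determines $U_1,U_2$ on $[-\delta,0]$ by (\ref{Ueq}) with $t=0$, and we call $\mu_i=\int U_i$ its \emph{masses}. A pair $(\mu_1,\mu_2)\in[0,\infty)^2$ is \emph{admissible} if it is the limit of the masses of a sequence of probes with $\delta\to0$.

We will use the following supply of probes. Let $\varphi$ be a bounded probability density on $[-\delta,0]$ and let $L>0$. Prescribe $U_1=\mu_1\varphi$, and define $h$ by (\ref{Ueq}). Then $\mu_2$ is a continuous function of $\mu_1$ that vanishes at $0$. So there is a probe with
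\begin{equation}\label{supply}
U_1=\mu_1\varphi,\qquad\mu_1>0,\qquad\mu_1+\mu_2=L.
\end{equation}
In particular, for every $L>0$ there is an admissible pair with sum $L$.

\begin{lemm}\label{lemprobe} If $(\mu_1,\mu_2)$ is admissible, then for a.e.\ $0<s<t<T$, neither of the following depends on $i$:
\begin{equation}\label{probes}
\bE_i^t\big[e^{-\mu_i\gamma_i(t)}\big],\qquad\bE_i^t\big[\gamma_i(s)e^{-\mu_i\gamma_i(t)}\big]\,e^{-K_i(t-s)-\mu_ik_i(t-s)}.
\end{equation}
\end{lemm}

\begin{proof} Let $U_{i,n}$ belong to the $n$th probe. Translations are continuous in $L^1$. So for any $f\in L^1([0,T])$, extended by zero, $\int U_{i,n}(r)f(\cdot+r)dr\to\mu_if$ in $L^1([0,T])$. Apply this to $k_i$ and to the paths of $\gamma_i$. Along a subsequence, the convergence holds almost everywhere on $[0,T]$ and on $[0,T]\times\Omega$, respectively. Also $\bE_i^t[\gamma_i(s)]<\infty$ for a.e.\ $s<t$, since its integral over $s\in[0,t]$ is at most one. Shift the probes to end at $t$, and use dominated convergence in (\ref{master}) and (\ref{masterpast}).
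\end{proof}

\begin{lemm}\label{lemshape} There is a limit $(\lambda_1,\lambda_2)$ of normalised admissible pairs $(\mu_1,\mu_2)/(\mu_1+\mu_2)$ such that $\lambda_1k_1=\lambda_2k_2$ a.e.\ on $[0,T]$. In particular, if $\int_0^Tk_1>0$, then $k_2$ is a multiple of $k_1$ a.e.\ on $[0,T]$.
\end{lemm}

\begin{proof} For a.e.\ $s<t$, the variable $\gamma_i(s)$ is a.s.\ positive, and it is integrable under $\bE_i^t$. Then $\bE_i^t[\gamma_i(s);\gamma_i(t)\in\cdot\,]$ and $\bE_i^t[1;\gamma_i(t)\in\cdot\,]$ are equivalent finite measures on $[0,\infty)$. Their supports have the same left endpoint, so the ratio $R_i(\mu)$ of their Laplace transforms satisfies $\log R_i(\mu)=o(\mu)$ as $\mu\to\infty$. By continuity, $\sup_{\mu\le L}|\log R_i(\mu)|=o(L)$.

Take admissible pairs with sums $L\to\infty$, along a sequence for which $(\mu_1,\mu_2)/L$ converges to some $(\lambda_1,\lambda_2)$. Divide the second quantity in (\ref{probes}) by the first and take logarithms. This gives $\mu_1k_1(t-s)-\mu_2k_2(t-s)=o(L)$ for a.e.\ $s<t$, as required.
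\end{proof}

Probes of large mass thus give the shape of the kernel. Its scale is more delicate, and under (R$_\infty$) we will find it with probes of small mass. These need a density whose potential is almost constant. The one below is a smoothed form of the resolvent of the first kind, cf.\ \cite[Section 5.5]{GLS}.

\begin{lemm}\label{lemequi} Assume {\rm(R$_\infty$)}. For all small $\delta>0$, there are a bounded probability density $\varphi$ on $[-\delta,0]$ and a number $C\ge\kappa(\delta)$ such that $\kappa*\varphi\le C$ on $[-\delta,0]$ and $\int\varphi\,(\kappa*\varphi)\ge(1-\delta)C$.
\end{lemm}

\begin{proof} We work on $[0,\delta]$, where we may assume that $\kappa$ is positive and nonincreasing. For $\varepsilon\in(0,\delta)$, the equation $f=\varepsilon^{-2}(1-\kappa*f)^+$ has a bounded solution, by contraction. The function $\kappa*f$ is continuous and starts from $0$. It is nonincreasing on any interval on which it exceeds $1$, because $f=0$ there. Hence $\kappa*f\le1$. It follows that $\kappa*f=1-\varepsilon^2f$ and $\int_0^rf\le1/\kappa(r)$.

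Let $\bar f=f*\varepsilon^{-1}1_{[0,\varepsilon]}$ on $[0,\delta]$. Then
$$\kappa*\bar f\le1,\qquad\int_0^r\bar f\le\frac1{\kappa(r)},\qquad\kappa*\bar f\ge1-\frac\varepsilon{\kappa(\delta)}\ \mbox{ on }[\varepsilon,\delta].$$
For small $\varepsilon$, we get $\int_0^\delta\bar f\ge\int_0^\delta\kappa*\bar f\ge\delta/2$, whereas $\int_0^\varepsilon\bar f\le1/\kappa(\varepsilon)\to0$. So $C=1/\int_0^\delta\bar f$ and $\varphi=C\bar f$, shifted to $[-\delta,0]$, have the required properties when $\varepsilon$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: (ii)$\Rightarrow$(i)}\label{secpos}

Let $k_1=m_0\kappa$. By Lemma \ref{lemshape}, we may write $k_i=m_i\kappa$ on $[0,T]$, with $m_i\ge0$. For any probe, (\ref{Ueq}) gives
\begin{equation}\label{ratio}
\log\frac{U_2(s)}{U_1(s)}=\int_s^0\kappa(r-s)\Big(m_1\big(1+U_1(r)\big)-m_2\big(1+U_2(r)\big)\Big)dr\qquad\mbox{on }\{h>0\}.
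\end{equation}

Assume (R$_0$). If $\delta\to0$ and the masses stay bounded, the right-hand side of (\ref{ratio}) tends to $0$ uniformly. So all admissible pairs have $\mu_1=\mu_2$, and Lemma \ref{lemshape} gives $m_1=m_2$.

Assume (R$_\infty$), and suppose that $m_1\ne m_2$. After relabelling, $m_1>m_2$. Take a probe as in (\ref{supply}), with $\varphi$ from Lemma \ref{lemequi}. Integrate (\ref{ratio}) against $\varphi$ and use Jensen's inequality:
$$\log\frac{\mu_2}{\mu_1}\ge\int\varphi\log\frac{U_2}{U_1}\ge\int(\kappa*\varphi)(m_1U_1-m_2U_2)\ge C\big((1-\delta)m_1\mu_1-m_2\mu_2\big).$$
Let $\delta\to0$ along a sequence for which the masses converge, and recall that $C\to\infty$. If the limit had $m_1\mu_1>m_2\mu_2$, the left-hand side would stay bounded above and the right-hand side would tend to infinity. So for every $L>0$, there is an admissible pair with sum $L$ and $\mu_1\le(m_2/m_1)\mu_2$. In particular $\mu_2>0$. Since $\bE_1^t[1]=\bE_2^t[1]$, Lemma \ref{lemprobe} gives for a.e.\ $t$
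$$\frac1{\mu_2}\bE_2^t\big[1-e^{-\mu_2\gamma_2(t)}\big]=\frac1{\mu_2}\bE_1^t\big[1-e^{-\mu_1\gamma_1(t)}\big]\le\frac{m_2}{m_1}\,\bE_1^t[\gamma_1(t)].$$
Let $L\to0$ along a sequence. By Fatou's lemma, $\bE_2^t[\gamma_2(t)]\le(m_2/m_1)\bE_1^t[\gamma_1(t)]$. This contradicts (\ref{first}).

In both cases, then, $k_1=k_2$ on $[0,T]$. Hence $U_1=U_2$ in (\ref{master}), and by the choice of $h$ this can be any bounded nonnegative function on $[0,T]$. So $\gamma_i(t)dt$ has the same distribution under $\bE_i^T$ for $i=1,2$. Multiplying by the weight $\exp\{\int_0^T\gamma_i\}$, we conclude that $\gamma_1(t)dt\overset{\rm(d)}{=}\gamma_2(t)dt$.\qed

\begin{rem}\label{remline} If $N\sim\Hk(k,\gamma)$ is locally finite on $\bR$, its restriction to $[0,T]$ has distribution $\Hk(k,\widetilde\gamma)$ for the background $\widetilde\gamma(t)=\gamma(t)+\int_{s<0}k(t-s)N(ds)$. Letting $T\to\infty$, we see that under (R$_0$) or (R$_\infty$) the distribution of $N$ determines all of $k$, and in particular the branching ratio.
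\end{rem}

\subsection{Proof of Theorem \ref{thm3}}

By Lemma \ref{lemshape}, we can write $k_i=k_i(0)\chi$ on $[0,T]$, where $k_i(0)>0$ and $\chi$ is continuous with $\chi(0)=1$. We abbreviate $\bE_i=\bE_i^T$, and we put
$$\rho(t)=\frac{k_1(0)}{k_2(0)}\exp\{K_2(T-t)-K_1(T-t)\}.$$

\subsubsection{Fractional parts: proof of (a)}

Fix $0\le t_1<\cdots<t_n<T$ and $h_1,\ldots,h_n\ge0$. Apply Lemma \ref{lemcont} with $t=T$ and $h=\sum_jh_j\delta^{-1}1_{[t_j,t_j+\delta]}$. We claim that $k_i(0)\int_{t_j}^{t_j+\delta}U_i$ has a limit $a_j^{(i)}$ as $\delta\to0$, given by
\begin{equation}\label{atoms}
k_i(0)h_j=\big(e^{a_j^{(i)}}-1\big)\exp\Big\{K_i(T-t_j)+\sum_{l>j}\chi(t_l-t_j)a_l^{(i)}\Big\}.
\end{equation}
Suppose that this holds for all indices larger than $j$. As $\int U_i\le\sum_lh_l$, the integral in (\ref{Ueq}) is
$$K_i(T-t_j)+\sum_{l>j}\chi(t_l-t_j)a_l^{(i)}+k_i(0)\int_s^{t_j+\delta}U_i+o(1),$$
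uniformly in $s\in[t_j,t_j+\delta]$. Solving (\ref{Ueq}) for $h$ and integrating over this interval proves the claim for $j$.

Write $a=a^{(1)}$ and $b=a^{(2)}$. Every $b\in[0,\infty)^n$ arises from some choice of the $h_j$, and (\ref{atoms}) determines $a$ recursively from $b$:
\begin{equation}\label{ab}
e^{a_j}=1+\rho_j(e^{b_j}-1),\qquad\rho_j=\rho(t_j)\exp\Big\{-\sum_{l>j}\chi(t_l-t_j)(a_l-b_l)\Big\}.
\end{equation}
Let $\overline X_i=(X_i(t)\bmod1,\,0\le t<T)$. We will show that for all bounded measurable $\Phi$,
\begin{equation}\label{modone}
\bE_1\Big[\Phi(\overline X_1)\,e^{-\sum_ja_jX_1(t_j)}\Big]=\bE_2\Big[\Phi(\overline X_2)\,e^{-\sum_jb_jX_2(t_j)}\Big].
\end{equation}
For $\Phi\equiv1$, this is the limit of (\ref{master}), by right-continuity of the paths.

With $\zeta_j=e^{-b_j}$, equation (\ref{ab}) reads $a_j-b_j=\log(\zeta_j+\rho_j(1-\zeta_j))$. So $a-b$ is a real-analytic function of $\zeta$ on a neighbourhood of $[0,1]^n$. For large $R$, the map $b\mapsto a-b$ therefore extends to a bounded holomorphic function on $\{{\rm Re}\,b_j>R\mbox{ for all }j\}$ that has period $2\pi\mathrm i$ in each variable, and ${\rm Re}\,a_j>0$ on this set. The case $\Phi\equiv1$ of (\ref{modone}) extends to this set by analytic continuation.

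For $\nu\in\bZ^n$, adding $2\pi\mathrm i\nu$ to $b$ adds $2\pi\mathrm i\nu$ to $a$. This proves (\ref{modone}) for $\Phi=\exp\{-2\pi\mathrm i\sum_j\nu_jX(t_j)\}$ and real $b_j>R$. Both sides are real-analytic in $b\in(0,\infty)^n$ and continuous on $[0,\infty)^n$, so the identity holds for all $b\ge0$. By (\ref{ab}), we can insert further times with $a_j=b_j=0$ without changing the other coordinates. Uniqueness of Fourier coefficients and a monotone class argument now give (\ref{modone}) for all $\Phi$.

The conditional distribution of $\gamma_i$ given $N([0,T])=0$ is its distribution under $\bE_i[\,\cdot\,]/\bE_i[1]$. So (a) is the case $b=0$ of (\ref{modone}).

\subsubsection{Backgrounds with small jumps: proof of (b)}

Suppose that $k_1(0)\ne k_2(0)$. Then $\rho$ is strictly monotone near $T$, and $\rho(T)\ne1$. Choose a set $S$ of three times close to $T$, with largest element $r<T$, such that
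\begin{itemize}
\item the numbers $\rho(s)$, $s\in S$, are distinct and different from $1$;
\item $\chi_s:=\chi(r-s)>0$ for $s\in S$;
\item $X_i(s)$ is a.s.\ positive and $\bE_i$-integrable for $s\in S$ and $i=1,2$.
\end{itemize}
The last property holds for almost every time, so such a choice is possible.

For a number $b\ge0$, define $a$ by $e^a=1+\rho(r)(e^b-1)$, and put $\omega=a-b$. Then for $s\in S$,
\begin{equation}\label{deriv}
\rho(s)e^{-\chi_s\omega}\,\bE_1\big[\Phi\,X_1(s)e^{-aX_1(r)}\big]=\bE_2\big[\Phi\,X_2(s)e^{-bX_2(r)}\big].
\end{equation}
For $s<r$, this is the derivative of (\ref{modone}) for the times $(s,r)$ with respect to $b_1$ at $0+$. For $s=r$, it is the derivative of (\ref{modone}) for the single time $r$.

By the assumption on the jumps, all increments of $X_i$ along a sufficiently fine partition have absolute value less than $1/2$. So $X_i(r)-X_i(s)$ is a measurable function of $\overline X_i$, the same for both $i$: it is the limit of the sums of the increments along dyadic partitions, each reduced modulo one to $(-1/2,1/2]$. By (\ref{modone}) and integrability,
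$$\bE_1\big[\Phi\,(X_1(r)-X_1(s))e^{-aX_1(r)}\big]=\bE_2\big[\Phi\,(X_2(r)-X_2(s))e^{-bX_2(r)}\big].$$
Comparing with (\ref{deriv}), we see that $(\rho(s)e^{-\chi_s\omega}-1)\,\bE_1[\Phi X_1(s)e^{-aX_1(r)}]$ does not depend on $s\in S$. Call it $C_\Phi(b)$. For small $b$, we obtain
\begin{equation}\label{rankone}
\bE_1\big[\Phi\,X_1(s)e^{-aX_1(r)}\big]=C_\Phi(b)H_s(\omega),\qquad\mbox{where }H_s(\omega)=\frac1{\rho(s)e^{-\chi_s\omega}-1},
\end{equation}
and $C_\Phi(b)\ne0$ for $\Phi\equiv1$.

Choose $(\lambda_s)_{s\in S}\ne0$ with $\sum\lambda_s=0$ and $\sum\lambda_sH_s(0)=0$. Then $Z=\sum\lambda_sX_1(s)$ is a combination of increments, and hence a function of $\overline X_1$. By (\ref{rankone}) with $b=0$ and $\Phi={\rm sign}\,Z$, we get $Z=0$ a.s. Now (\ref{rankone}) with $\Phi\equiv1$ gives $\sum\lambda_sH_s(\omega)=0$ for all small $b$. These $b$ correspond to a nondegenerate interval of $\omega$, because $\rho(r)\ne1$. The functions $H_s$ are meromorphic, so the identity also holds for all large real $\omega$, where it reads
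$$\sum_{s\in S}\lambda_s\sum_{n\ge1}\rho(s)^ne^{-n\chi_s\omega}=0.$$
Let $\chi_*$ be the smallest $\chi_s$ with $\lambda_s\ne0$. If $\chi_s>\chi_*$, then $n\chi_*\in\chi_s\bN$ for at most one prime $n$, since $n$ must be the denominator of $\chi_*/\chi_s$ in lowest terms. Hence for all large primes $n$, the coefficient of $e^{-n\chi_*\omega}$ gives
$$\sum_{s\colon\chi_s=\chi_*}\lambda_s\rho(s)^n=0.$$
This is impossible, as the $\rho(s)$ are positive and distinct. Therefore $k_1=k_2$ on $[0,T]$. The backgrounds have the same distribution by the last step of Section \ref{secpos}.\qed

\end{document}
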